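\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Confinement-Deconfinement Phase Diagram for Heavy Quarks in
Thermodynamically Consistent Holographic QCD Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the phase diagram of the analytic Einstein-Maxwell-scalar models of QCD that obey the first law of thermodynamics, for a general warp factor. A first order transition at zero density disappears before reaching zero temperature if and only if the integral $\int_{s}^{\infty}dT/s$ along the zero density equation of state is nowhere negative. We give a formula for the critical point and show that probe open strings lose their dynamical wall across one monotonic line. For soft wall warp factors the diagram consists of a single Hawking-Page line, with no critical point. A crossover at zero density never becomes a phase transition, even with several flavors or a nonlinear gauge action.
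\end{abstract}

\section{Introduction}

The order of the deconfinement transition in QCD depends on the quark masses and on the chemical potential $\mu$. For heavy quarks, an effective lattice theory shows that the first order transition at $\mu=0$ weakens with $\mu$ and terminates at a critical point \cite{Fromm}. Direct simulations at finite density are hindered by the sign problem, and holography offers another approach. One may fix a scalar potential and integrate the field equations numerically \cite{GKMN,DGR}. Alternatively, one may fix the warp factor of the metric, solve for the black holes analytically and reconstruct the potential afterwards \cite{LHHY,CHL,HWYY}. Yang and Yuan \cite{YY} used the second method in a soft wall background. They computed numerically a line of transitions between black holes and a line on which the dynamical wall of a probe string disappears. From these two lines they assembled a phase diagram for heavy quarks, with the critical point placed at their intersection.

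This construction has since been applied to anisotropic media \cite{ARS} and to light quarks \cite{LYY,YY2}, and similar backgrounds have been used to study critical behavior \cite{BBFR,CH}. Dudal and Mahapatra \cite{DM} pointed out that a small black hole does not strictly confine, since its Polyakov loop is nonzero. Another difficulty is that the reconstructed potential depends on the state. Aref'eva, Polevov and Slepov \cite{APS} addressed this by fitting a fixed potential numerically. Zhu, Hou and Pang \cite{ZHP} found that the transition lines of their reconstructed models miss the Clausius-Clapeyron slope by $31\%$ to $62\%$. They also observed that the Maxwell relation fixes the gauge kinetic function in terms of the warp factor. In three fits to lattice data with that function, they found no critical point in the region which they scanned. This leaves open which phase diagrams a consistent model can have, and whether the heavy quark diagram of \cite{YY} is among them.

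In this work we answer both questions analytically. We first extend the condition of \cite{ZHP} to any number of gauge fields with a nonlinear action. We show that it is also the condition for the black holes to be stationary points of one action, in which the parameters of the potential are dynamical. Under this condition a crossover at $\mu=0$ remains a crossover at every density. For heavy quarks, where the transition at $\mu=0$ is of first order, the outcome in the Maxwell theory is decided by
\begin{equation}
\Gamma(s)=\int_{s}^{\infty}\frac{dT_{0}(\tilde s)}{\tilde s},\label{Gamma}
\end{equation}
where $T_{0}(s)$ is the temperature of the neutral black hole with entropy density $s$. If $\Gamma\geq0$ everywhere, the entropy jump decreases strictly with $\mu$ and disappears at a chemical potential which we compute. Otherwise a first order line runs from $\mu=0$ to $T=0$. The warp factor of \cite{YY} is of the second kind for all positive values of its parameters. Once the first law is imposed, its stable small black holes and its critical point are replaced by a strictly confined phase. We also construct an elementary family of warp factors in which the heavy quark critical point does exist.

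In section 2 we solve the background, impose the first law and obtain the pressure. Section 3 treats the probe open strings. In section 4 we derive the phase diagram for a general warp factor and then specialize to soft walls and to the elementary family. Section 5 summarizes the results and their limitations.

\section{Einstein-Maxwell-Scalar System}

\subsection{Background}

We set $16\pi G_{5}=1$ and take the Einstein frame action
\begin{equation}
S_{b}=\int d^{5}x\sqrt{-g}\left[R-\frac{1}{2}(\partial\phi)^{2}-V(\phi)+\mathcal{L}(\phi,F^{i})\right].\label{action}
\end{equation}
Our main interest is the Maxwell case $\mathcal{L}=-f(\phi)F^{2}/4$, but for now we allow several Abelian field strengths $F^{i}$. For radial electric fields $E^{i}$ in an orthonormal frame, let
\begin{equation}
D_{i}=\frac{\partial\mathcal{L}}{\partial E^{i}},\qquad
\mathcal{E}(\phi,D)=D\cdot E-\mathcal{L},\qquad
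E^{i}=\frac{\partial\mathcal{E}}{\partial D_{i}}.
\end{equation}
We assume that $\mathcal{E}$ is smooth, is of order $D^{2}$ at small $D$, and has a positive definite Hessian in $D$. This covers Born-Infeld actions. In the Maxwell case $\mathcal{E}=D^{2}/2f$.

The fields $\phi$ and $A_{t}^{i}$ depend only on $z$, and the metric is
\begin{equation}
ds^{2}=\frac{1}{\zeta^{2}}\left[-g(z)dt^{2}+\frac{dz^{2}}{g(z)}+d\vec{x}^{2}\right],\qquad\zeta=ze^{-A(z)}.
\end{equation}
A prime denotes $d/dz$, and we write
\begin{equation}
H=\frac{\zeta'}{\zeta},\qquad I(z)=\int_{0}^{z}\zeta^{3}d\tilde z.
\end{equation}
As usual in potential reconstruction, $A(z)$ and $\mathcal{L}$ are the same for all states. We require the following of the warp factor:
\begin{enumerate}
\item $A$ is analytic on an interval $0<z<z_{\infty}\leq\infty$, and $A$, $zA'$, $z^{2}A''$ vanish as $z\rightarrow0$;
\item $\zeta''>0$, so that the scalar is real and monotonic;
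\item $\zeta\rightarrow\infty$ as $z\rightarrow z_{\infty}$, and the energy $\varepsilon_{0}$ in Eq.~(\ref{energy}) below is finite.
\end{enumerate}

The Gauss law gives $D_{i}=\rho_{i}\zeta^{3}$, where $\rho_{i}$ are the charge densities, and $E^{i}=-\zeta^{2}A_{t}^{i\,\prime}$. The gauge fields have energy density $\mathcal{E}$, radial pressure $-\mathcal{E}$ and transverse pressure $\mathcal{L}$. The Einstein equations then read
\begin{equation}
\phi'^{2}=6(H^{2}+H'),\qquad
\left(\frac{g'}{\zeta^{3}}\right)'=\frac{D\cdot E}{\zeta^{5}},\qquad
\frac{V+\mathcal{E}}{\zeta^{5}}=\left(\frac{3Hg}{\zeta^{3}}\right)'.\label{eom}
\end{equation}
The first one, with $\phi(0)=0$, fixes $\phi(z)$ independently of the state, and the last one defines $V$. The scalar equation follows from the Bianchi identity because $\phi'\neq0$. For a Maxwell field these are the equations of \cite{HWYY,YY}.

To solve the second equation, we introduce
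\begin{equation}
\Psi(z,\rho)=\int_{0}^{z}\frac{\mathcal{E}(\phi,\rho\zeta^{3})}{\zeta^{5}}d\tilde z,\qquad
K(z,\rho)=\int_{0}^{z}I\,\rho\cdot\partial_{\rho}\Psi'\,d\tilde z.\label{PsiK}
\end{equation}
We assume that $\Psi$ and its $\rho$ derivatives converge at the boundary, as they do when $f(0)>0$. Since $\partial_{\rho_{i}}\Psi'=-A_{t}^{i\,\prime}$ and $A_{t}^{i}$ vanishes at the horizon $z_{H}$, the chemical potentials are
\begin{equation}
\mu^{i}=\partial_{\rho_{i}}\Psi(z_{H},\rho).\label{mu}
\end{equation}
Moreover $D\cdot E/\zeta^{5}=\rho\cdot\partial_{\rho}\Psi'$, so that $(g-Ig'/\zeta^{3})'=-K'$. With $g(0)=1$ and $g(z_{H})=0$ we obtain
\begin{equation}
g(z)=I(z)\int_{z}^{z_{H}}\frac{\zeta^{3}}{I^{2}}(1-K)\,d\tilde z.\label{g}
\end{equation}
The entropy density and the temperature are
\begin{equation}
s=\frac{4\pi}{\zeta^{3}},\qquad T=T_{0}(1-K),\qquad T_{0}=\frac{\zeta^{3}}{4\pi I}=\frac{1}{sI},\label{sT}
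\end{equation}
with all functions evaluated at $z_{H}$. By the convexity of $\mathcal{E}$, $K$ grows with $z$ and along each ray in $\rho$. The black holes are therefore the solutions with $K(z_{H},\rho)\leq1$.

Conditions 1 and 2 imply that $\zeta'$ increases from $1$. Hence $s$ decreases from $\infty$ to $0$ as $z_{H}$ grows, and we use either variable to label the horizon. They also imply $\zeta^{4}/4\zeta'<I<\zeta^{4}/4$, that is
\begin{equation}
\frac{1}{\pi\zeta}<T_{0}<\frac{H}{\pi}.\label{Tbounds}
\end{equation}
The stability of the neutral black holes is measured by
\begin{equation}
\gamma\equiv-\frac{d\ln T_{0}}{d\ln s}=1-\frac{4\pi T_{0}}{3H}=-\frac{N}{3HI},\qquad N\equiv\zeta^{3}-3HI.\label{gamma}
\end{equation}
This is minus the squared speed of sound, so $\gamma>0$ signals an instability. We will often use
\begin{equation}
-\frac{1}{3}<\gamma<1,\qquad N(0)=0,\qquad N'=-3H'I.\label{N}
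\end{equation}

\subsection{First Law of Thermodynamics}

Because $V$ changes from one black hole to another, there need not be an energy density $\varepsilon(s,\rho)$ with
\begin{equation}
d\varepsilon=Tds+\mu\cdot d\rho.\label{first}
\end{equation}
Suppose that there is one. Integrating Eq.~(\ref{mu}) at fixed $s$ gives $\varepsilon=\varepsilon(s,0)+\Psi$. Comparison with Eq.~(\ref{sT}) then gives $\partial_{s}\Psi=-T_{0}K$. We insert this in the definition of $K$ and use $sIT_{0}=1$,
\begin{equation}
s\,\partial_{s}K=sI\,\rho\cdot\partial_{\rho}\partial_{s}\Psi=-\rho\cdot\partial_{\rho}K.
\end{equation}
Thus $K$ is homogeneous of degree zero in $(s,\rho)$, i.e.\ $K=J(\rho\zeta^{3})$ for some function $J$. Since $s'=-3Hs$, we have $\Psi'=3HJ/I$, or
\begin{equation}
\mathcal{E}(\phi(z),D)=\frac{3H\zeta^{5}}{I}\,J(D).\label{separable}
\end{equation}
Conversely, Eq.~(\ref{separable}) gives $K'=3HD\cdot\partial_{D}J=[J(\rho\zeta^{3})]'$, so that $K=J$. The first law then holds with
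\begin{equation}
\varepsilon=\varepsilon_{0}(s)+\int_{s}^{\infty}T_{0}(\tilde s)\,J\!\left(\frac{4\pi\rho}{\tilde s}\right)d\tilde s,\qquad
\varepsilon_{0}(s)=\int_{0}^{s}T_{0}\,d\tilde s.\label{energy}
\end{equation}
We have fixed the additive constant as in \cite{YY}: the neutral limit $s\rightarrow0$ is the thermal gas $g\equiv1$, whose energy and pressure are zero.

We conclude that \emph{the first law holds if and only if the gauge sector has the form (\ref{separable})} for the field strengths that occur in the black holes. For one Maxwell field with $f(0)=1$ this means
\begin{equation}
J=\frac{D^{2}}{24},\qquad f=\frac{4I}{H\zeta^{5}}=\frac{4e^{5A}I}{z^{4}(1-zA')}.\label{f}
\end{equation}
This special case is due to Zhu, Hou and Pang, see Eq.~(20) of \cite{ZHP}.

The model of \cite{HWYY,YY} has
\begin{equation}
A=-\frac{c}{3}z^{2}-bz^{4},\qquad b,c>0,\label{softwall}
\end{equation}
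and $f=e^{-cz^{2}-A}=1-\frac{2}{3}cz^{2}+\cdots$. Eq.~(\ref{f}) requires $f=1-\frac{5}{3}cz^{2}+\cdots$ instead, so that model violates the first law.

\subsection{Action for the Family of Black Holes}

The same condition decides whether the state dependence of $V$ can be made dynamical. Write
\begin{equation}
g=1-MI+\int_{0}^{z}\zeta^{3}\rho\cdot\partial_{\rho}\Psi\,d\tilde z.
\end{equation}
At fixed $\rho$ we have $\partial M/\partial z_{H}=-4\pi T/I$, so $\xi^{a}=(M,\rho_{i})$ are coordinates on the black holes with $T>0$. Eq.~(\ref{eom}) defines one function $V(\phi,\xi)$ for the whole family. We use the known device that turns couplings into integration constants \cite{HT,HajianTekin}, and promote $\xi^{a}$ to fields,
\begin{equation}
S=S_{b}\big|_{V=V(\phi,\xi)}-\int d^{5}x\sqrt{-g}\,C_{a}^{\nu}\partial_{\nu}\xi^{a}-\int_{z=0}d^{4}x\,W(\xi).\label{single}
\end{equation}
The multipliers $C_{a}^{\nu}$ force $\xi^{a}$ to be constant, and the equations of the original fields are unchanged. Varying $\xi^{a}$, also at the boundary, gives $\nabla_{\nu}C_{a}^{\nu}=\partial_{a}V$ and sets the outward flux of $C_{a}$ equal to $-\partial_{a}W$. For static fields with no flux through the horizon, these equations can be solved exactly when
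\begin{equation}
\delta W=-\int_{0}^{z_{H}}\frac{\delta V}{\zeta^{5}}dz
=-\left[\frac{3H\,\delta g}{\zeta^{3}}\right]_{0}^{z_{H}}+\mu\cdot\delta\rho,
\end{equation}
where $\delta$ varies $\xi$ at fixed $z$. At the horizon $\delta g=4\pi T\delta z_{H}$, and the bracket equals $-T\delta s$. At the boundary $\delta g=-I\delta M+o(z^{4})$, and it equals $-\frac{3}{4}\delta M$. Therefore
\begin{equation}
\delta W=T\delta s+\mu\cdot\delta\rho-\frac{3}{4}\delta M.
\end{equation}
Such a function $W$ exists if and only if Eq.~(\ref{first}) holds, and then $W=\varepsilon-\frac{3}{4}M$. In that case every black hole with $T>0$ is a stationary point of the action (\ref{single}), which contains neither $T$ nor $\mu$. From now on we impose Eq.~(\ref{separable}).

\subsection{Phase Structure of the Background}\label{sec:structure}

Consider first a model with no unstable neutral black holes, $\gamma\leq0$, as in a crossover. By analyticity $T_{0}(s)$ is strictly increasing. Let $j(s,\rho)=J(4\pi\rho/s)$ and $U=\int_{s}^{\infty}j(\tilde s,\rho)d\tilde s$. Differentiating Eq.~(\ref{energy}) twice, we find the Hessian in the variables $(s,\rho)$,
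\begin{equation}
\mathrm{Hess}\,\varepsilon=T_{0}\,\mathrm{Hess}\,U+
\begin{pmatrix}
(1-j)\,\partial_{s}T_{0} & 0\\
0 & \int_{s}^{\infty}\left[T_{0}(\tilde s)-T_{0}(s)\right]\partial_{\rho}\partial_{\rho}j\,d\tilde s
\end{pmatrix}.
\end{equation}
The function $U(s,\rho)=sU(1,\rho/s)$ is convex in $\rho$ and homogeneous of degree one, so it is jointly convex. In the second term the upper entry is nonnegative and the lower block is positive definite. A null vector could thus only point along $s$. However,
\begin{equation}
\partial_{s}^{2}\varepsilon=(1-j)\,\partial_{s}T_{0}+\frac{T_{0}}{s}D\cdot\partial_{D}J>0\qquad\text{for }\rho\neq0.
\end{equation}
So $\varepsilon$ is strictly convex on the convex cone $j\leq1$, and no two black holes share the same $(T,\mu^{i})$. Convexity along a ray from the origin also gives $p=Ts+\mu\cdot\rho-\varepsilon>0$, which excludes coexistence with the thermal gas. Hence \emph{if $\gamma\leq0$ everywhere, there is no first order transition and no critical point at nonzero density, for any of the gauge sectors (\ref{separable}).} This turns the numerical observation of \cite{ZHP} into a general result. In the present class of models, a critical point of the light quark type requires a violation of the first law.

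To treat heavy quarks we must allow $\gamma>0$. In the rest of the paper we take the Maxwell field (\ref{f}) and $\mu\geq0$. Define the averaged temperature and its logarithmic slope,
\begin{equation}
\bar T(s)=s\int_{s}^{\infty}\frac{T_{0}}{\tilde s^{2}}d\tilde s=T_{0}+s\Gamma,\qquad
\lambda\equiv\frac{d\ln\bar T}{d\ln s}=1-\frac{T_{0}}{\bar T}=\frac{s\Gamma}{\bar T}.\label{Tbar}
\end{equation}
Since $\gamma>-1/3$, $T_{0}s^{-1/3}$ decreases with $s$. This gives $\bar T<\frac{3}{2}T_{0}$, or $\lambda<1/3$. Eq.~(\ref{energy}) becomes $\varepsilon=\varepsilon_{0}+\rho^{2}/2\chi$, and
\begin{equation}
\rho=\chi\mu,\qquad\chi=\frac{3s}{4\pi^{2}\bar T},\qquad
T(s,\mu)=T_{0}(1-j),\qquad j=\frac{\mu^{2}}{\mu_{e}^{2}},\qquad\mu_{e}^{2}=\frac{8\pi^{2}}{3}\bar T^{2}.\label{eos}
\end{equation}
The black hole with entropy $s$ is extremal at $\mu=\mu_{e}(s)$. At fixed $\mu$,
\begin{equation}
\frac{s}{T_{0}}\,\partial_{s}T=2\lambda j-\gamma(1-j).\label{slope}
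\end{equation}

The competing phases at given $T\geq0$ and $\mu$ can be compared through the off-shell pressure
\begin{equation}
P(s)=Ts-\varepsilon_{0}(s)+\frac{1}{2}\mu^{2}\chi(s).\label{P}
\end{equation}
We have $\partial_{s}\chi=2T_{0}/\mu_{e}^{2}>0$ and hence $\partial_{s}P=T-T(s,\mu)$. The stationary points of $P$ are the black holes, and its values there are their pressures. By Eq.~(\ref{Tbounds}), $\chi\rightarrow0$ as $s\rightarrow0$, so $P(0)=0$ represents the thermal gas. At large $s$ the term $\varepsilon_{0}\propto s^{4/3}$ dominates and $P\rightarrow-\infty$. The equilibrium states are therefore the global maxima of $P$ on $s\geq0$, and a first order transition occurs where there is more than one. Three properties of these maxima will be needed:
\begin{enumerate}
\item[(a)] If $T$ or $\mu$ is raised and neither is lowered, every new maximum lies at or above every old one, because $P$ changes by a strictly increasing function of $s$. The maxima tend to infinity with $T$ or $\mu$.
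\item[(b)] Limits of maxima are maxima, because $P$ is continuous.
\item[(c)] Fix $\mu$ and suppose that $s_{1}$ lies above the maxima at $T=0$ and is not a maximum at any $T$. Then, by (a) and (b), there are maxima on both sides of $s_{1}$ at some $T>0$, and the entropy jumps across $s_{1}$.
\end{enumerate}
In particular, there is a first order transition at $\mu=0$ exactly when $\gamma>0$ somewhere.

\section{Open Strings in the Background}

\subsection{Configurations of Open Strings}

A static quark-antiquark pair is described by a Nambu-Goto string \cite{Maldacena}. We use the string frame metric $e^{\sqrt{2/3}\,\phi}ds^{2}$, as in \cite{DM,YY2}, and set $2\pi\alpha'=1$. A U-shape string with its tip at $z_{0}$ has ends separated by
\begin{equation}
r=2\int_{0}^{z_{0}}dz\left[g\left(\frac{\sigma^{2}(z)}{\sigma^{2}(z_{0})}-1\right)\right]^{-1/2},\qquad
\sigma=\frac{e^{\sqrt{2/3}\,\phi}\sqrt{g}}{\zeta^{2}}.
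\end{equation}
The function $\sigma$ decreases near the boundary. We say that there is a dynamical wall if $\sigma'>0$ somewhere outside the horizon. In that case $r\rightarrow\infty$ as $z_{0}$ approaches the first minimum $z_{m}$ of $\sigma$, and the long string has tension $\sigma_{s}=\sigma(z_{m})$ \cite{KSS,YY}.

Eqs.~(\ref{eom}) and (\ref{g}) give
\begin{align}
\frac{\sigma'}{\sigma}&=2\left(\sqrt{H^{2}+H'}-H\right)+\frac{g'}{2g},\label{sigma}\\
-\frac{g'}{g}&=-\frac{\zeta^{3}}{I}+\frac{\zeta^{3}}{I^{2}}
\left[\int_{z}^{z_{H}}\frac{\zeta^{3}(\tilde z)}{I^{2}(\tilde z)}\,
\frac{24-\rho^{2}\zeta^{6}(\tilde z)}{24-\rho^{2}\zeta^{6}(z)}\,d\tilde z\right]^{-1}.\label{logg}
\end{align}
The state enters only through the last integral. Its integrand is nonnegative and decreases with $\rho$. Thus $\sigma'/\sigma$ grows at every $z$ when $z_{H}$ is increased or $\rho$ is decreased. Setting $\rho=0$ gives $-g'/g\geq\zeta^{3}/(I_{H}-I)$ with $I_{H}=I(z_{H})$, so $\sigma'/\sigma$ is largest in the thermal gas. Since $\sqrt{H^{2}+H'}-H\leq H'/2H$, a wall is possible only if
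\begin{equation}
\frac{2H'}{H\zeta^{3}}\,(I_{H}-I)>1\qquad\text{for some }z<z_{H}.\label{nowall}
\end{equation}

Now lower $T$ or $\mu$ in equilibrium. By property (a), neither $s$ nor $\rho=\chi(s)\mu$ increases, so a wall which is present cannot disappear. At large $T$ or $\mu$ the horizon is so close to the boundary that $H'<0$ outside it, and there is no wall. Therefore \emph{the states with a dynamical wall fill a bounded region below one line $T=T_{\mu}$, and $T_{\mu}$ does not increase with $\mu$.}

This region is not empty if the model has a first order transition at any density. Indeed, section \ref{sec:structure} then requires $\gamma>0$ somewhere, and Eq.~(\ref{N}) gives a point with $H'>0$. At this point $\sigma'>0$ in the thermal gas. The same holds in neutral black holes of small entropy, since the finiteness of $\varepsilon_{0}=\int ds/(sI)$ forces $I_{H}\rightarrow\infty$ as $s\rightarrow0$. A related link between confinement and a first order transition was established for fixed potentials at $\mu=0$ in \cite{GKMN}.

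\subsection{String Tension and Polyakov Loop}

Take two equilibrium states with walls, the first at lower $T$ or $\mu$. We have shown that $\sigma_{1}'/\sigma_{1}\geq\sigma_{2}'/\sigma_{2}$, and $\sigma_{1}/\sigma_{2}\rightarrow1$ at the boundary. It follows that $z_{m1}\leq z_{m2}$ and
\begin{equation}
\sigma_{2}(z_{m2})\leq\sigma_{2}(z_{m1})\leq\sigma_{1}(z_{m1}).
\end{equation}
So the string tension never increases with $T$ or $\mu$.

In a black hole a long U-shape string is only metastable \cite{DM}, because two straight strings have a finite renormalized energy. The free energy of one straight string is
\begin{equation}
F_{q}=\int^{z_{H}}\frac{e^{\sqrt{2/3}\,\phi}}{\zeta^{2}}dz,
\end{equation}
with a state independent subtraction at the boundary. It is a strictly decreasing function of $s$ alone. In the thermal gas there is no horizon on which a string could end, and the Polyakov loop vanishes. Hence the Polyakov loop $e^{-F_{q}/T}$ differs between any two coexisting phases, and it is smooth wherever $s>0$ is smooth. The loss of the wall by itself produces no singularity in $P$ or $F_{q}$. We therefore identify the critical point with the point where the entropy jump closes, rather than with the point where $T_{\mu}$ meets the first order line.

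\section{Phase Diagram}

We now assume a first order transition at $\mu=0$, as is appropriate for heavy quarks, and follow it to finite density. Besides Eq.~(\ref{slope}), we use that $\lambda$ has the sign of $\Gamma$, that $\Gamma>0$ at large $s$, and that
\begin{equation}
\partial_{s}\Gamma=\frac{\gamma T_{0}}{s^{2}}.\label{dGamma}
\end{equation}

\subsection{Confinement-deconfinement Phase Diagram}

Suppose first that $\Gamma\geq0$ for all $s$. By analyticity $\mu_{e}(s)$ is strictly increasing. At $T=0$ the derivative $\partial_{s}P=-T(s,\mu)$ changes sign at most once, so there is no first order transition on the $\mu$ axis.

Consider a black hole with entropy $s_{1}$ at its own temperature $T(s_{1},\mu)$. Its pressure exceeds $P(s)$ by
\begin{equation}
P(s_{1})-P(s)=\int_{s_{1}}^{s}\left[T(\tilde s,\mu)-T(s_{1},\mu)\right]d\tilde s.
\end{equation}
This is an affine function of $\mu^{2}$. At $\mu=\mu_{e}(s_{1})$ the integrand has the sign of $\tilde s-s_{1}$, so the difference is positive for all $s\neq s_{1}$. Consequently, if $s_{1}$ is an equilibrium value at $\mu_{1}$, it is the unique equilibrium at its temperature for every $\mu_{1}<\mu\leq\mu_{e}(s_{1})$.

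Now take a maximal interval of entropies skipped in a transition at $\mu$. It lies above the equilibrium at $T=0$, so $\mu_{e}>\mu$ throughout it. By the last paragraph it is also skipped at every $\mu_{1}<\mu$. Its upper end coexists with another state, so that end cannot be an equilibrium value at $\mu_{1}$ either. Thus the skipped intervals are nested, and the entropy jump decreases strictly with $\mu$.

To find where the jump closes, note that $\lambda>0$ wherever $\gamma>0$, since otherwise Eq.~(\ref{dGamma}) would make $\Gamma$ change sign. By Eq.~(\ref{slope}), a black hole has $\partial_{s}T<0$ precisely when $\gamma>0$ and $\mu<\mu_{s}$, where
\begin{equation}
\mu_{s}^{2}=\mu_{e}^{2}\,\frac{\gamma}{\gamma+2\lambda}.\label{mus}
\end{equation}
We define
\begin{equation}
\mu_{c}^{2}=\frac{8\pi^{2}}{3}\,\sup_{\gamma>0}\frac{\gamma\,\bar T^{2}}{\gamma+2\lambda},\label{muc}
\end{equation}
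which is finite because $\bar T$ is increasing and $\gamma\rightarrow-1/3$ at large $s$. For $\mu<\mu_{c}$ there is an unstable black hole with $\mu_{e}>\mu$, and property (c) gives a first order transition at some $T>0$. For $\mu\geq\mu_{c}$, $T(s,\mu)$ is negative where $\mu_{e}<\mu$ and strictly increasing where $\mu_{e}>\mu$. Then $P$ has one maximum at every temperature.

The supremum is attained at some $s_{c}$ if, for example, $\Gamma>0$ everywhere and $\gamma<0$ near $s=0$. The corresponding temperature is
\begin{equation}
T_{c}=\left.\frac{2\lambda T_{0}}{\gamma+2\lambda}\right|_{s_{c}}>0.\label{Tc}
\end{equation}
For every $\mu<\mu_{c}$ the entropy jumps across $s_{c}$. As $\mu\rightarrow\mu_{c}$, property (b) and the uniqueness of the maximum at $\mu_{c}$ force both ends of the jump to approach $s_{c}$, and the transition temperature to approach $T_{c}$. Thus $(\mu_{c},T_{c})$ is the end of a first order line. The specific heat diverges there, since $\partial_{s}T=0$.

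Suppose next that $\Gamma<0$ somewhere. Since $\Gamma$ is positive at large $s$, there is a point $s_{1}$ with $\Gamma<0$ and $\partial_{s}\Gamma>0$, i.e.\ $\lambda<0$ and $\gamma>0$. Eq.~(\ref{slope}) is negative there for all $0\leq j\leq1$, so $s_{1}$ is not an equilibrium value anywhere in the phase diagram. Let
\begin{equation}
\Delta(T,\mu)=\max_{s\geq s_{1}}P-\max_{s\leq s_{1}}P.
\end{equation}
This function is continuous, negative at the origin, and positive at large $T$ or $\mu$. At each of its zeros, equilibria on both sides of $s_{1}$ coexist. By property (a), $\Delta$ becomes positive if $T$ or $\mu$ is raised from a zero, and negative if either is lowered. The zeros therefore form a continuous, strictly decreasing first order line that joins the two axes.

In summary, \emph{the first order transition disappears without reaching $T=0$ if and only if $\Gamma\geq0$ everywhere, and it then does so at the chemical potential (\ref{muc}).} Table \ref{table} lists all the cases. Its second row has the behavior found for heavy quarks in \cite{Fromm}.

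\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|}\hline
Neutral black holes & First order transitions\\\hline
$\gamma\leq0$ everywhere & None at any $\mu$\\\hline
$\gamma>0$ somewhere, $\Gamma\geq0$ everywhere & For $\mu<\mu_{c}$ only, weakening with $\mu$\\\hline
$\Gamma<0$ somewhere & A line from $\mu=0$ to $T=0$\\\hline
\end{tabular}
\end{center}
\caption{The phase diagram in terms of the equation of state at zero density.}
\label{table}
\end{table}

\subsection{Soft Wall Models}\label{sec:soft}

Let $H$ be convex with $H\rightarrow\infty$ as $z\rightarrow z_{\infty}$. This includes the warp factor (\ref{softwall}), for which $H=1/z+2cz/3+4bz^{3}$. More generally, it includes every nonzero polynomial $A=-\sum_{k\geq2}a_{k}z^{k}$ with $a_{k}\geq0$.

By l'H\^{o}pital's rule $I/\zeta^{3}\rightarrow0$ as $z\rightarrow z_{\infty}$. So $T_{0}$, $\bar T$ and $\varepsilon_{0}/s$ diverge at $s\rightarrow0$ as well as at $s\rightarrow\infty$. In particular $\bar T$ is not monotonic, and the model belongs to the last row of Table \ref{table}. The thermal gas is in equilibrium when $P(s)\leq0$ for all $s$, that is for
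\begin{equation}
T\leq T_{HP}(\mu)=\min_{s>0}\left[\frac{\varepsilon_{0}(s)}{s}-\frac{3\mu^{2}}{8\pi^{2}\bar T(s)}\right].\label{HP}
\end{equation}
The minimum is attained at $s>0$, so the transition is always of first order. As a minimum of decreasing linear functions, $T_{HP}$ is decreasing and concave in $\mu^{2}$. It reaches zero at
\begin{equation}
\mu_{\ast}^{2}=\frac{8\pi^{2}}{3}\min_{s>0}\frac{\varepsilon_{0}\bar T}{s}>0.
\end{equation}
Below this line the density and the Polyakov loop vanish, and the Wilson loop obeys an area law.

It remains to exclude further transitions between black holes. Since $H'$ changes sign once, Eq.~(\ref{N}) shows that $\gamma$ changes sign once, at a point $z_{T}$ where $T_{0}$ takes its minimum $T_{\min}$. Eq.~(\ref{dGamma}) then shows that $\lambda$ changes sign once, at a point $z_{e}>z_{T}$. By Eq.~(\ref{slope}), all black holes with $z_{H}<z_{T}$ are locally stable, and all those with $z_{H}>z_{e}$ are unstable. In between we have $\gamma,\lambda>0$, and stability requires $\mu\geq\mu_{s}$.

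We show that $\mu_{s}$ increases with $z_{H}$ in this range. Let a dot denote $-s\,\partial_{s}=(3H)^{-1}\partial_{z}$, and put $h=H'/3H^{2}$. Eqs.~(\ref{gamma}) and (\ref{Tbar}) give
\begin{equation}
\dot\gamma=(1-\gamma)(h-\gamma),\qquad\dot\lambda=-(1-\lambda)(\gamma+\lambda),\qquad\dot\mu_{e}=-\lambda\mu_{e},
\end{equation}
and hence
\begin{equation}
\frac{\dot\mu_{s}}{\mu_{s}}=\frac{\lambda\,Q}{\gamma+2\lambda},\qquad
Q=\frac{(1-\gamma)h}{\gamma}-3\lambda+\frac{\gamma(1-\lambda)}{\lambda}.
\end{equation}
We bound $h$ by using that $H'$ increases and that $I\,dz=dI/4\pi T_{0}$,
\begin{equation}
3HI\gamma=3\int_{z_{T}}^{z}H'I\,d\tilde z\leq\frac{3H'I}{4\pi T_{\min}},\qquad\text{so}\qquad
h\geq\gamma(1-\gamma)\frac{T_{\min}}{T_{0}}.
\end{equation}
Because $\bar T$ decreases with $z$ up to $z_{e}$, we also have
\begin{equation}
T_{\min}>\frac{2}{3}\bar T(z_{T})\geq\frac{2}{3}\bar T(z)=\frac{2T_{0}}{3(1-\lambda)}.
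\end{equation}
With $(1-\gamma)^{2}\geq1-2\gamma$ and $\lambda<1/3$, these bounds give
\begin{equation}
Q\geq\frac{2(1-2\gamma)}{3(1-\lambda)}-3\lambda+\frac{\gamma(1-\lambda)}{\lambda}
=\frac{1-3\lambda}{3(1-\lambda)}\left[2-3\lambda+\frac{\gamma(3-\lambda)}{\lambda}\right]>0.
\end{equation}

Thus $\mu_{s}$ increases with $z_{H}$ while $\mu_{e}$ decreases. At each $\mu$ the locally stable black holes form one interval of $z_{H}$, on which $T$ is monotonic, so no two of them coexist. Where $\partial_{s}T$ vanishes it changes sign, and that black hole is an inflection point of $P$ rather than an equilibrium. We conclude that \emph{the Hawking-Page line (\ref{HP}) is the only phase transition of a consistent soft wall model, and there is no critical point.}

Convexity also restricts the strings. Let $z<z_{H}\leq z_{T}$ and $H'(z)>0$. Here $N(z_{H})\geq0$ and $T_{0}$ decreases with $z$, so
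\begin{equation}
N(z)\geq3\int_{z}^{z_{H}}H'I\,d\tilde z\geq\frac{3H'(z)(I_{H}-I)}{4\pi T_{0}(z)}.
\end{equation}
The left side of Eq.~(\ref{nowall}) is then at most $-2\gamma(z)<2/3$. No black hole with $z_{H}\leq z_{T}$ has a wall, whatever its charge. Hence $T_{\mu}=T_{HP}(\mu)$ as long as the coexisting black hole has $z_{H}\leq z_{T}$. The inequality is strict at $\mu=0$, so by property (b) it persists on an interval of $\mu$.

\subsection{A Solvable Model}

All three rows of Table \ref{table} occur in one elementary family. For $0\leq\eta<1$ we define the warp factor through a coordinate $y>0$, with $u=y^{2}$ and the mass scale set to one,
\begin{equation}
z=\eta y+(1-\eta)\arctan y,\qquad\zeta^{3}=y^{3}B,\qquad B=\frac{1+u}{1+\eta u}.
\end{equation}
Then $dz=dy/B$, and
\begin{equation}
I=\frac{u^{2}}{4},\qquad s=\frac{4\pi}{y^{3}B},\qquad T_{0}=\frac{B}{\pi y}.
\end{equation}
Near the boundary $A=-\frac{2}{3}(1-\eta)z^{2}+\cdots$, as for a soft wall. Conditions 1 and 3 are evident. For condition 2, let $w=u/(1+\eta u)$. Both factors of
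\begin{equation}
\zeta'=B^{1/3}\left[1+\frac{1-\eta}{3}\left(5w-2\eta w^{2}\right)\right]
\end{equation}
increase with $u$, because $\eta w<1$.

Differentiating $T_{0}$ and integrating Eq.~(\ref{Gamma}), we obtain
\begin{equation}
\gamma=-\frac{\eta u^{2}-(1-3\eta)u+1}{3\eta u^{2}+(5+\eta)u+3},\qquad
\Gamma=\frac{2L-uB^{2}}{8\pi^{2}},\qquad
\bar T=\frac{2L+uB^{2}}{2\pi y^{3}B},\label{example}
\end{equation}
where
\begin{equation}
L=\int_{0}^{u}B^{2}d\tilde u=\frac{1}{\eta^{3}}\left[\eta u-2(1-\eta)\ln(1+\eta u)+\frac{(1-\eta)^{2}\eta u}{1+\eta u}\right].
\end{equation}
The numerator of $\gamma$ has discriminant $(1-\eta)(1-9\eta)$. For $\eta\geq1/9$ there is thus no first order transition at any $\mu$. For $0<\eta<1/9$ we have $\gamma>0$ between two roots $u_{-}<u_{+}$, and $\Gamma$ has its only local minimum at $u_{+}$.

The inequality $\Gamma\geq0$ is equivalent to $2\int_{0}^{u}[B(\tilde u)/B(u)]^{2}d\tilde u\geq u$, whose left side increases strictly with $\eta$. It therefore holds for all $u$ exactly when $\eta$ is at least some threshold $\eta_{\ast}$. At $\eta=0$ we have $8\pi^{2}\Gamma=u-u^{3}/3$, which becomes negative, so $\eta_{\ast}>0$. At $\eta=1/10$ the roots are $u_{-}=2$ and $u_{+}=5$, and
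\begin{equation}
8\pi^{2}\Gamma(u_{+})=1460-3600\ln\frac{3}{2}>0.
\end{equation}
The sign follows from $\ln\frac{3}{2}=2\,\mathrm{artanh}\frac{1}{5}<\frac{2}{5}+\frac{2}{3}\sum_{k\geq1}5^{-2k-1}=\frac{73}{180}$. Hence $0<\eta_{\ast}<1/10$.

For $\eta_{\ast}<\eta<1/9$ the model therefore obeys the first law and has the heavy quark phase diagram. Its critical point is given by Eqs.~(\ref{muc}) and (\ref{Tc}), where the supremum is the maximum of an elementary function on $[u_{-},u_{+}]$. As $\eta\rightarrow1/9$, $\gamma$ tends to zero on this interval while $\lambda$ stays positive, so the critical point moves to $\mu=0$. Qualitatively, raising $\eta$ acts like lowering the quark mass.

At $\eta=0$ we have $3H=3\cot z+5\tan z$, which is convex and divergent, so section \ref{sec:soft} applies. The pressure of a black hole is $sT_{0}-\varepsilon_{0}+js^{2}\Gamma$, with $sT_{0}-\varepsilon_{0}=u^{-2}-4u^{-1}+4\ln(1+1/u)$. Setting it to zero gives the Hawking-Page line in closed form,
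\begin{gather}
T=\frac{1+u}{\pi\sqrt{u}}\,(1-j),\qquad\mu^{2}=\frac{2(9+12u+5u^{2})^{2}}{27u(1+u)^{2}}\,j,\\
j=\frac{3(1+u)^{2}}{2(3-u^{2})}\left[4u-1-4u^{2}\ln\left(1+\frac{1}{u}\right)\right].
\end{gather}
Every equilibrium black hole has $z_{H}\leq z_{e}$, i.e.\ $u_{H}^{2}\leq3$. By Eq.~(\ref{nowall}), a wall would need $(5u-3)(u_{H}^{2}-u^{2})>2u^{2}(5u+3)$ for some $u<u_{H}$, and hence
\begin{equation}
15(u-u^{3})>9+3u^{2}.
\end{equation}
This is impossible, as the left side never exceeds $10/\sqrt{3}$. In this model the string line and the thermodynamic line coincide at every chemical potential.

\section{Conclusion}

We have studied the holographic QCD models obtained by potential reconstruction, subject to the first law of thermodynamics. The first law fixes the coupling of the scalar to any convex Abelian gauge sector, and it makes the black holes stationary points of one action. In these models a crossover at zero density cannot turn into a phase transition.

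Our main result is the phase diagram for heavy quarks with a Maxwell field and a general warp factor. The sign of $\Gamma$ decides whether the first order transition extends to zero temperature. When it does not, the entropy jump decreases with $\mu$ and disappears at the value (\ref{muc}), and we have given an elementary family with such a critical point. The dynamical wall is always lost across one monotonic line. For the soft wall warp factor of \cite{YY}, the consistent phase diagram is a single Hawking-Page line bounding a strictly confined phase. For that warp factor we proved that the wall line coincides with it on an interval of $\mu$ starting at zero. We proved the coincidence for all $\mu$ only in the solvable model.

These statements concern models whose warp factor and gauge action are independent of the state, with the entropy given by the horizon area and the density by the electric flux. Models with a fixed $V(\phi)$ have a state dependent warp factor and can have a light quark critical point \cite{DGR}. We compared the homogeneous black holes of the family with the thermal gas, and did not study other solutions of the action (\ref{single}) or dynamical stability. Finally, Eq.~(\ref{f}) leaves no freedom to fit the vector meson spectrum or the shape of the baryon susceptibility separately from $A(z)$, and it worsens the lattice fits of \cite{ZHP}. A consistent model which needs that freedom must let the warp factor or the gauge coupling depend on the state.

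\end{document}
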